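# The discrete Euler top is a matrix inversion: a short proof of its bi-Hamiltonian structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Petrera and Suris proved that the Hirota–Kimura discretization of the Euler top preserves a three-parameter family of compatible polynomial Poisson brackets and is Liouville–Arnold integrable. We give a short, self-contained proof. The equations of motion say that two $4\times4$ matrices are inverse to each other up to a scalar. Comparing their principal minors gives the integrals and the invariant volume form at once, and the invariance of the brackets follows by cancelling a common factor. No determinant larger than $2\times2$ is expanded.

## 1. The theorem

Unless stated otherwise, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$. Fix $\delta\in\mathbb R^3$. The Hirota–Kimura map $f:x\mapsto y$ is defined by

$$
y_i-x_i=\delta_i\,(x_jy_k+x_ky_j). \tag{1}
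$$

These equations are linear in $y$ and in $x$, so $f$ is birational. Identities involving $f$ are understood as identities of rational functions or forms. Put

$$
p_i=1-\delta_j\delta_kx_i^2,\qquad \Omega=dx_1\wedge dx_2\wedge dx_3 .
$$

**Theorem** (Petrera–Suris [3]).

**(a)** *The functions $F_i=p_j/p_k$ are integrals of $f$.*

**(b)** *The volume forms $\Omega/(p_jp_k)$ and $\Omega/p_i^2$ are invariant under $f$.*

**(c)** *For every $C\in\mathbb R^3$, the formula*

$$
\{x_i,x_j\}=x_k\,(C_i\delta_jp_j-C_j\delta_ip_i) \tag{2}
$$

*defines a Poisson bracket preserved by $f$. In particular, the brackets $\{\,,\}_1,\{\,,\}_2,\{\,,\}_3$ obtained by taking for $C$ the standard basis vectors are compatible. The function $F_i$ is a Casimir of $\{\,,\}_i$.*

**(d)** *Let $\delta\ne0$, and relabel cyclically so that $\delta_3\neq0$. Then*

$$
H_1=\frac{\delta_2x_3^2-\delta_3x_2^2}{2p_3},\qquad H_2=\frac{\delta_3x_1^2-\delta_1x_3^2}{2p_3}
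$$

*are functionally independent integrals, in involution for every bracket (2). The brackets $\{\,,\}_1$ and $\{\,,\}_2$ have generic rank two, have Casimirs $H_1$ and $H_2$ respectively, and satisfy*

$$
\{\,\cdot\,,H_2\}_1=-\{\,\cdot\,,H_1\}_2 .
$$

*Thus $f$ is bi-Hamiltonian and integrable in the Liouville–Arnold sense.*

Parts (a)–(c) contain Propositions 3–5 of [3], and (d) spells out the integrability conclusion drawn there. We state (d) with $H_1,H_2$ because they remain independent for the symmetric top, where one $\delta_i$ vanishes and the $F_i$ give only one independent integral. For $\delta=0$ the map is the identity.

## 2. Earlier proofs, and what is new

The integrals are due to Hirota and Kimura [1] and, for an equivalent map, to Jonas [2]. So is the solution in elliptic functions, which is not part of the theorem and is not used here. I know of two proofs of the full theorem.

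* **The original proof [3].** It verifies the conservation of $F_i$ by reduction to a polynomial identity. A second verification gives an auxiliary identity for $(x_i+\delta_ix_jx_k)/p_i$. The Jacobian is then written as a quotient of two $3\times3$ determinants, which are expanded and regrouped so that both identities apply. The brackets come from a theorem of Byrnes, Haggar and Quispel [5].

* **The proof by spherical geometry [4].** It introduces an auxiliary map $\varphi$ with square roots, given by the spherical cosine law. The sine law, derived from $2\times2$ principal minors of Gram matrices, gives the integrals of $\varphi$. The entries of $D\varphi$ are computed, and a diagonal conjugation and the sine law give the volume form. A further computation shows that $\varphi^2=f$ for $\delta=(1,1,1)$. Other parameters require a rescaling, which is imaginary for a physical top. The brackets again come from the construction in [5].

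Parts of the theorem have other proofs. Integrals and an invariant measure for a larger class of Nambu systems are verified by direct substitution in [6]. They can also be found by computer algebra from discrete Darboux polynomials [7]. Kimura [8] obtains the integrals from a quaternionic Lax pair. Alonso, Suris and Wei [9] observed that $f$ is the standard Cremona inversion of $\mathbb P^3$ composed with two projective maps, and Graffeo and Gubbiotti [10] use this to construct the integrals by algebraic geometry.

**What is new** is the proof. We write (1) as a matrix identity $XY=\lambda I$, which is an undiagonalized form of the inversion in [9]. In this form, *the quadrics $p_i$ and the numerator and denominator of the Jacobian are all principal minors of $X$ and $Y$*. Jacobi's rule for complementary minors then relates them without further calculation. To my knowledge this has not been observed before.

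One product of two matrices with monomial entries therefore replaces both verifications and the determinant expansions of [3]. Compared with [4], there is no auxiliary map, no square root, no rescaling, no computation of the entries of a Jacobian matrix, and no second iterate to identify.

Two ideas are retained from earlier work: implicit differentiation of (1), as in [3], and the description of three-dimensional brackets by one-forms, as in [5]. No result from the references is assumed.

## 3. The key proposition

**Proposition.** *There is a nonzero rational function $\mu$ such that*

$$
f^*p_i=\mu\,p_i\quad(i=1,2,3),\qquad f^*\Omega=\mu^2\,\Omega. \tag{3}
$$

We first recall Jacobi's rule. Write $M_S$ for the principal submatrix of $M$ on an index set $S$, and $S'$ for the complement of $S$. If square matrices satisfy $XY=\lambda I$, then

$$
\det X\cdot\det Y_S=\lambda^{|S|}\det X_{S'}. \tag{4}
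$$

Indeed, let $Z$ have the columns of $Y$ in the positions $S$ and those of $I$ elsewhere. Then $XZ$ has the columns of $\lambda I$ in the positions $S$ and those of $X$ elsewhere. Taking determinants gives (4).

**Proof of the Proposition.** Put $(x\star y)_i=\delta_i(x_jy_k+x_ky_j)$, so that (1) reads $y-x=x\star y$. With rows and columns numbered $0,1,2,3$, let

$$
L(x)=\begin{pmatrix}
0&\delta_2\delta_3x_1&\delta_3\delta_1x_2&\delta_1\delta_2x_3\\
x_1&0&\delta_1x_3&\delta_1x_2\\
x_2&\delta_2x_3&0&\delta_2x_1\\
x_3&\delta_3x_2&\delta_3x_1&0
\end{pmatrix}.
$$

Every diagonal entry of $L(x)L(y)$ equals $\sigma=\sum_i\delta_j\delta_kx_iy_i$. For any ordering $i,j,k$ of $1,2,3$, the entries in positions $(i,0)$, $(0,i)$ and $(j,k)$ are the two-term sums $(x\star y)_i$, $\delta_j\delta_k(x\star y)_i$ and $\delta_j(x\star y)_i$. In other words,

$$
L(x)L(y)=\sigma I+L(x\star y). \tag{5}
$$

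Now let $y=f(x)$, and put $X=I-L(x)$, $Y=I+L(y)$ and $\lambda=1-\sigma$. By (5) and (1),

$$
XY=\lambda I+L(y-x-x\star y)=\lambda I .
$$

The lower right $3\times3$ block of $L(x)$ is the matrix of $v\mapsto x\star v$. Differentiating (1) gives $dy-x\star dy=dx+y\star dx$, that is, $X_{123}\,Df=Y_{123}$. Hence

$$
\det Y_{123}=\Delta\det Df,\qquad\text{where }\Delta=\det X_{123}.
$$

Apply (4) with $S=\{0\}$, $S=\{0,i\}$ and $S=\{1,2,3\}$:

$$
\det X=\lambda\Delta,\qquad
\det X\cdot p_i(y)=\lambda^2p_i(x),\qquad
\det X\cdot\Delta\det Df=\lambda^3 .
$$

Both $\lambda$ and $\Delta$ equal $1$ at $x=0$, so they are nonzero rational functions. Put $\mu=\lambda/\Delta$. Dividing the last two equations by the first gives $p_i(y)=\mu\,p_i(x)$ and $\det Df=\mu^2$. ∎

## 4. Proof of the theorem

Parts **(a)** and **(b)** are immediate from (3).

In proving the identities in (c) and (d), we may assume $\delta_1\delta_2\delta_3\ne0$. Indeed, in coordinates they are rational identities in $(x,\delta)$ whose denominators equal $1$ at $x=0$, so they extend to every $\delta$ by continuity. Independence and rank are checked separately at the end.

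**(c)** Encode the bracket (2) by the one-form $w=\sum_k\{x_i,x_j\}\,dx_k$, so that

$$
\{g,h\}\,\Omega=dg\wedge dh\wedge w. \tag{6}
$$

Since $dp_k=-2\delta_i\delta_jx_k\,dx_k$, we have $w=\sum_iC_iw_i$, where

$$
w_i=\delta_jp_jx_k\,dx_k-\delta_kp_kx_j\,dx_j
=\frac{p_k\,dp_j-p_j\,dp_k}{2\delta_i}
=\frac{p_k^2\,dF_i}{2\delta_i}. \tag{7}
$$

In particular, $F_i$ is a Casimir of $\{\,,\}_i$.

*Invariance.* By (3) and (7), $f^*w=\mu^2w$. Also $f^*\Omega=\mu^2\Omega$. Pulling back (6) and cancelling $\mu^2$ gives

$$
\{g,h\}\circ f=\{g\circ f,\,h\circ f\}.
$$

*Jacobi identity.* It suffices to check this on $x_1,x_2,x_3$. By (6),

$$
\sum_k\{\{x_i,x_j\},x_k\}\,\Omega=dw\wedge w .
$$

Write the constant vector with components $C_i/(2\delta_i)$ as a cross product $b\times a$, and put $P=\sum a_ip_i$ and $Q=\sum b_ip_i$. Then (7) gives $w=P\,dQ-Q\,dP$, so

$$
dw\wedge w=2\,dP\wedge dQ\wedge(P\,dQ-Q\,dP)=0 .
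$$

This holds for every $C$, so it also proves compatibility.

**(d)** We have $p_2/p_3=1+2\delta_1H_1$ and $p_1/p_3=1-2\delta_2H_2$. Thus $H_1,H_2$ are integrals, and each $F_i$ is a function of them. By (6) and (7), $\{H_1,H_2\}=0$ for every $C$. Moreover, (7) becomes

$$
w_1=p_3^2\,dH_1,\qquad w_2=p_3^2\,dH_2 .
$$

Together with (6), this gives the stated Casimirs and the relation $\{\,\cdot\,,H_2\}_1=-\{\,\cdot\,,H_1\}_2$.

Finally, for every $\delta$ with $\delta_3\neq0$,

$$
\det\frac{\partial(H_1,H_2)}{\partial(x_1,x_2)}=\frac{\delta_3^2\,x_1x_2}{p_3^2}\not\equiv0 .
$$

So $H_1,H_2$ are independent, and the first two brackets are nonzero and hence of generic rank two. For either bracket, $f$ acts symplectically on the regular part of a generic level surface of the Casimir, and the other $H$ is a nonconstant integral there. This is Liouville–Arnold integrability. ∎

## 5. Where the matrix comes from

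This section is not needed for the proof. The matrix $L(x)$ represents multiplication by $x_1e_1+x_2e_2+x_3e_3$ in the commutative algebra with basis $1,e_1,e_2,e_3$ and relations

$$
e_je_k=\delta_ie_i,\qquad e_i^2=\delta_j\delta_k .
$$

The first relation is read off from (1). The second is chosen to make the algebra associative, which is what (5) expresses. For $\delta=(1,1,1)$ this is the group algebra of the Klein four-group. The equations of motion say exactly that $(1-\sum x_ie_i)(1+\sum y_ie_i)$ is a scalar.

When $\delta_1\delta_2\delta_3\ne0$, the algebra has four complex characters $e_i\mapsto s_i$, where $s_i^2=\delta_j\delta_k$ and $s_1s_2s_3=\delta_1\delta_2\delta_3$. They turn $XY=\lambda I$ into the four equations $(1-s\cdot x)(1+s\cdot y)=\lambda$, which are the Cremona inversion of [9]. The proof above stays in the basis $1,e_1,e_2,e_3$, because in that basis the quantities in the theorem are principal minors.
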